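\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Om}{\Omega}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\di}{div}

\title[An elementary proof of global Lorentz estimates]{An elementary proof of the global Lorentz estimates for nonlinear parabolic equations on Reifenberg domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

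\begin{document}

\begin{abstract}
Let $u$ solve the Cauchy--Dirichlet problem for
$$
u_t-\di \ba(Du,x,t)=\di(|F|^{p-2}F)\quad\text{in}\quad \Om\times(0,T),
$$
where $\Om$ is Reifenberg flat and $\ba$ has small mean oscillation in $x$ and is measurable in $t$. We give a short proof of the global Lorentz estimate for $Du$ due to Bui and Duong. It uses one comparison function and energy inequalities. It needs no reverse H\"older inequality, no compactness argument, and none of the Lipschitz theory of degenerate parabolic equations. The nonlinearity need not be differentiable in the gradient variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a bounded domain $\Om\subset\Rn$, a time $T>0$, and a finite exponent $p>p_*:=\max\{1,\frac{2n}{n+2}\}$. We study the problem
\begin{equation}\label{problem}
\left\{
\begin{aligned}
&u_t-\di \ba(Du,x,t)=\di(|F|^{p-2}F) &&\text{in }\ \Om_T=\Om\times(0,T),\\
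&u=0 &&\text{on }\ (\partial\Om\times(0,T))\cup(\Om\times\{0\}),
\end{aligned}\right.
\end{equation}
with $F\in L^p(\Om_T,\Rn)$. The field $\ba:\Rn\times\Rn\times\R\to\Rn$ is continuous in $\xi$ and measurable in $(x,t)$. For some $\Lambda_1,\Lambda_2>0$, all $\xi,\eta$ and a.e.\ $(x,t)$, it obeys
\begin{equation}\label{growth}
|\ba(\xi,x,t)|\le\Lambda_1|\xi|^{p-1}
\end{equation}
and
\begin{equation}\label{mono}
(\ba(\xi,x,t)-\ba(\eta,x,t))\cdot(\xi-\eta)\ge\Lambda_2\M(\xi,\eta),
\end{equation}
where $\M(\xi,\eta)=|\xi-\eta|^p$ if $p\ge2$, and $\M(\xi,\eta)=(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$ if $p<2$.

A weak solution is a function $u\in C([0,T];L^2(\Om))\cap L^p(0,T;W^{1,p}_0(\Om))$ with $u(\cdot,0)=0$ which satisfies the equation in the sense of distributions. There is exactly one, and testing with $u$ gives
\begin{equation}\label{energy}
\|Du\|_{L^p(\Om_T)}\le\Lambda_2^{-1/(p-1)}\|F\|_{L^p(\Om_T)}.
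\end{equation}
The following extensions of \eqref{energy} to exponents $q>p$ are the closest to our subject.

\begin{enumerate}[(a)]
\item Acerbi and Mingione \cite{AM} proved local $L^q$ estimates for parabolic $p$-Laplace systems with VMO coefficients, by an exit time argument on intrinsic cylinders. Baroni \cite{Ba} carried these estimates over to Lorentz spaces. More general systems are treated in \cite{DMS} and, with non-divergence data, in \cite{AnM}.

\item Byun, Ok and Ryu \cite{BOR} obtained global $L^q$ estimates for \eqref{problem} on Reifenberg domains, for nonlinearities with small mean oscillation in $(x,t)$. For weighted estimates see \cite{BR,AB}.

\item Bui and Duong \cite{BD} established the global estimate in Lorentz spaces, with no regularity in $t$. This is the theorem that we reprove.
\end{enumerate}

To state it, let $\overline{\ba}_B(\xi,t)=\fint_B\ba(\xi,x,t)\,dx$ for a ball $B\subset\Rn$, and
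$$
\Theta(\ba,B)(x,t)=\sup_{\xi\ne0}\frac{|\ba(\xi,x,t)-\overline{\ba}_B(\xi,t)|}{|\xi|^{p-1}}.
$$

\begin{defn}
We say that $\ba$ satisfies the $(\delta,R_0)$-{\rm BMO} condition if
\begin{equation}\label{bmo}
\fint_{B\times I}\Theta(\ba,B)^2\,dxdt\le\delta^2
\end{equation}
whenever $B$ is a ball of radius $\rho\le R_0$ and $I$ is an interval of length less than $2\rho^2$.
\end{defn}

\begin{rem}\label{rem-time}
The integrand in \eqref{bmo} does not depend on $I$. By subdivision, \eqref{bmo} therefore holds for every bounded interval $I$. Note also that $\Theta(\ba,B)\le2\Lambda_1$, and that $\overline{\ba}_B$ inherits \eqref{growth} and \eqref{mono}.
\end{rem}

\begin{defn}
We call $\Om$ $(\delta,R_0)$-Reifenberg flat if for all $y\in\partial\Om$ and $0<\rho\le R_0$ the axes can be rotated so that
$$
B_\rho(y)\cap\{x_n>y_n+\delta\rho\}\subset B_\rho(y)\cap\Om\subset\{x_n>y_n-\delta\rho\}.
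$$
\end{defn}

\begin{defn}
For $0<q<\infty$ and $0<r\le\infty$, the Lorentz quasi-norm of a function $f$ on $E\subset\R^{n+1}$ is given by
$$
\|f\|_{L^{q,r}(E)}=q^{1/r}\Big\|\lambda\,|\{z\in E:|f(z)|>\lambda\}|^{1/q}\Big\|_{L^r((0,\infty),\,d\lambda/\lambda)}.
$$
\end{defn}

\begin{thm}\label{main}
For each $q\in(p,\infty)$ there is $\delta=\delta(n,p,q,\Lambda_1,\Lambda_2)>0$ with the following property. Suppose that $\Om$ is $(\delta,R_0)$-Reifenberg flat and that $\ba$ satisfies \eqref{growth}, \eqref{mono} and the $(\delta,R_0)$-{\rm BMO} condition. If $0<r\le\infty$ and $|F|\in L^{q,r}(\Om_T)$, then \eqref{problem} has a unique weak solution $u$, and
\begin{equation}\label{sharp}
\|Du\|_{L^{q,r}(\Om_T)}\le C\Big(\|F\|_{L^{q,r}(\Om_T)}+\|F\|_{L^p(\Om_T)}^{\beta}\Big),\qquad \beta=\frac pq+\frac p2\Big(1-\frac pq\Big),
\end{equation}
with $C=C(n,p,q,r,\Lambda_1,\Lambda_2,R_0)$. In particular, with $C$ depending also on $|\Om_T|$,
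\begin{equation}\label{BDestimate}
\|Du\|_{L^{q,r}(\Om_T)}\le C\big(\|F\|_{L^{q,r}(\Om_T)}+1\big)^d,\qquad
d=\begin{cases}\frac p2,&p\ge2,\\[2pt] \frac{2p}{2p+np-2n},&p<2.\end{cases}
\end{equation}
\end{thm}

Estimate \eqref{BDestimate} is \cite[Theorem 1.6]{BD}. That theorem also assumes $|D_\xi\ba|\le\Lambda_1|\xi|^{p-2}$, which we do not need.

The proof in \cite{BD}, which follows the scheme of \cite{BOR}, passes from $u$ to a regular function through three auxiliary problems. The first removes $F$. The second freezes the coefficients, using the interior and boundary higher integrability theorems \cite{KL,P}. The third flattens the boundary by a compactness argument. The Lipschitz bounds of DiBenedetto \cite{DB} and Lieberman \cite{Lie} are then applied to the last problem. Our proof dispenses with these tools as follows.

\begin{enumerate}[(a)]
\item We change the datum, the coefficients and the domain all at once, inside one ball, and solve the resulting global problem. Testing the two equations against each other leaves only error terms which are products of a power of $|Du|$ and a power of $|Dv|$, where $v$ is the new solution. They are small inside the ball because $v$ is regular, and near its edge because the radius is well chosen. So nothing beyond $Du\in L^p$ is required. Interior and boundary balls are treated together.

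\item For the frozen equation it is enough to know that $Dv\in L^m$ for every finite $m$. We prove this directly, by comparing $v$ with constants, with linear functions and with its own translates. This also deals with the fact that, for $p>2$, condition \eqref{mono} is weaker than the ellipticity $D_\xi\ba\ge c|\xi|^{p-2}$ used in the classical Lipschitz theory. For instance, \eqref{mono} allows $\ba^i=|\xi_i|^{p-2}\xi_i$.

\item We extend $u$ to $\R^{n+1}$ and perform one global covering. No iteration over radii is needed in this step. The cases $p<2$ and $p\ge2$ are distinguished only in the elementary inequality \eqref{elementary}, and all values of $r$ are handled by one computation.
\end{enumerate}

Several ingredients are borrowed. The approximation principle is that of Caffarelli and Peral \cite{CP}, and the covering is that of \cite{AM}. Comparison functions with only $L^m$ gradients are used in \cite{DMS,AnM}, and \cite{AnM} also uses the same cylinders for all $p$. Freezing the coefficients only inside a ball is familiar from nonlocal problems \cite{DN}. The selection of a good layer and the boundedness argument are De Giorgi's devices, the latter in the form of \cite[Chapter V]{DB}. The iteration of second differences goes back to \cite{BLS,BLSt}, and Koch and Sch\"affner \cite[Theorem 3.1]{KS} used difference quotients to prove an interior elliptic analogue of Proposition \ref{frozen}. We have not seen elsewhere the comparison argument of Section \ref{sec-comparison} or the boundary step in Proposition \ref{frozen}.

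Section \ref{sec-local} contains the two local estimates, and Section \ref{sec-main} deduces Theorem \ref{main} from them. We use the following notation.
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$, where $C$ depends on $n,p,\Lambda_1,\Lambda_2$ and on further parameters only as indicated.
\item For $z=(x,t)$ and $\lambda>0$, $Q^\lambda_\rho(z)=B_\rho(x)\times(t-\lambda^{2-p}\rho^2,\,t+\lambda^{2-p}\rho^2)$.
\item $Q_\rho(z)=Q^1_\rho(z)$, $Q_\rho=Q_\rho(0)$, $B_\rho=B_\rho(0)$ and $Q_\rho^+=Q_\rho\cap\{x_n>0\}$.
\item Functions in $W^{1,p}_0$ are extended by zero, and $\chi_E$ is the indicator of $E$. Integrals without a differential are taken in $dxdt$.
\end{itemize}

\section{Interior and boundary estimates}\label{sec-local}

Besides the inequalities of Sobolev, Poincar\'e and Hardy, we use two textbook facts. Let $O\subset\Rn$ be bounded and open, and let $I$ be a bounded interval. Since $p>p_*$, we have $W^{1,p}_0(O)\subset L^2(O)$. Put
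$$
\W(O,I)=\{f\in L^p(I;W^{1,p}_0(O)):\ f_t\in L^{p'}(I;W^{-1,p'}(O))\}.
$$
\begin{enumerate}[(i)]
\item We have $\W(O,I)\subset C(\bar I;L^2(O))$, and $\frac{d}{dt}\int fg\,dx=\langle f_t,g\rangle+\langle g_t,f\rangle$ for $f,g\in\W(O,I)$. If $\ba$ satisfies \eqref{growth} and \eqref{mono} and $\bg\in L^{p'}(O\times I,\Rn)$, then $v_t=\di(\ba(Dv,x,t)+\bg)$ has a unique solution in $\W(O,I)$ with any given initial value in $L^2(O)$. See \cite[Chapter 2]{Lio} and \cite[Chapter III]{Sh}.
\item For $f\in L^\infty(I;L^2(O))\cap L^p(I;W^{1,p}_0(O))$ we have, by \cite[Chapter I, Proposition 3.1]{DB},
\begin{equation}\label{sobolev}
\int|f|^{p(n+2)/n}\lesssim\Big(\sup_t\int f^2dx\Big)^{p/n}\int|Df|^p.
\end{equation}
\end{enumerate}

We shall also use the inequality
\begin{equation}\label{elementary}
|\xi-\eta|^p\le\tau(|\xi|+|\eta|)^p+\tau^{-1}\M(\xi,\eta),\qquad 0<\tau\le1.
\end{equation}
It is trivial for $p\ge2$. For $p<2$, the first term on the right suffices if $|\xi-\eta|\le\tau(|\xi|+|\eta|)$, and the second suffices otherwise. With $\tau$ small, \eqref{elementary} gives
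\begin{equation}\label{coercive}
|\eta|^p\lesssim|\xi|^p+\M(\xi,\eta).
\end{equation}

\subsection{Estimates for the frozen equation}
Let $\bb=\bb(\xi,t)$ satisfy \eqref{growth} and \eqref{mono}, and let $H$ be $\Rn$ or an open half-space. We consider weak solutions $v\in C([-\rho^2,\rho^2];L^2(B_\rho))\cap L^p(-\rho^2,\rho^2;W^{1,p}(B_\rho))$ of
\begin{equation}\label{frozen-eq}
\left\{
\begin{aligned}
&v_t=\di\bb(Dv,t)&&\text{in }\ Q_\rho\cap\{x\in H\},\\
&v=0&&\text{in }\ Q_\rho\cap\{x\notin H\}.
\end{aligned}\right.
\end{equation}

Suppose that $v_1,v_2$ solve the differential equation in a cylinder, and put $w=v_1-v_2$. Let $\Phi$ be Lipschitz and nondecreasing with $\Phi(0)=0$, and let $\Psi(w)=\int_0^w\Phi(y)\,dy$, so that $0\le\Psi(w)\le w\Phi(w)$. Let $\zeta\ge0$ be a Lipschitz function which vanishes near the initial time, and suppose that $\Phi(w)\zeta$ vanishes on the lateral boundary. Testing with $\Phi(w)\zeta$, through Steklov averages as usual, we get
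\begin{equation}\label{caccioppoli}
\begin{aligned}
\sup_t\int\Psi(w)\zeta\,dx&+\int\Phi'(w)\M(Dv_1,Dv_2)\zeta\\
&\lesssim\int|\Phi(w)|\Big(|w||\zeta_t|+(|Dv_1|+|Dv_2|)^{p-1}|D\zeta|\Big).
\end{aligned}
\end{equation}
Three applications of \eqref{caccioppoli} give our substitute for the Lipschitz theory.

\begin{prop}\label{frozen}
Let $2\le\rho\le3$, and let $v$ solve \eqref{frozen-eq} with $\|Dv\|_{L^p(Q_\rho)}\le M$. Then, for all $p\le m<\infty$ and $0<\sigma\le1$,
$$
\|Dv\|_{L^m(Q_{\rho-\sigma})}\le C(n,p,\Lambda_1,\Lambda_2,M,m,\sigma).
$$
\end{prop}

\begin{proof}
Cover $Q_{\rho-\sigma}$ by $C(n,\sigma)$ cylinders $Q_s(z)$ centred in it, with $s=\sigma/8$. Either $Q_{2s}(z)$ misses $\partial H\times\R$, or $Q_s(z)\subset Q_{3s}(z')$ and $Q_{6s}(z')\subset Q_\rho$ for some $z'\in\partial H\times\R$. Translations, rotations and the dilations $v\mapsto v(sx,s^2t)/s$ preserve \eqref{growth} and \eqref{mono}. So we may assume that $\rho=2$ and that $H=\Rn$ or $H=\{x_n>0\}$.

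Each estimate below is asserted for every $R<2$, with constants that may depend on $R$, $M$ and $m$. We put $R'=(R+2)/2$ and fix a cutoff $\zeta\in C_0^\infty(Q_{R'})$ equal to $1$ on $Q_R$.

\medskip\noindent\textbf{Step 1: comparison with constants.} We recall why, after subtracting a constant if $H=\Rn$,
\begin{equation}\label{bounded}
\|v\|_{L^\infty(Q_R)}\lesssim1.
\end{equation}
If $H=\Rn$, the equation shows that the mean $\int v\varphi\,dx$ has variation $\lesssim1$ in $t$, for a fixed $\varphi\in C_0^\infty(B_2)$ with integral $1$. After subtracting a constant, this mean is $\lesssim1$ in absolute value. In both cases, Poincar\'e's inequality now bounds $v$ in $L^p(-4,4;W^{1,p}(B_2))$. For any cutoff $\varphi\in C_0^\infty(B_2)$, the function $\int v^2\varphi\,dx$ has variation $\lesssim1$, by testing with $v\varphi$. It is $\lesssim1$ at some time, by Sobolev's inequality, and hence at all times. Thus $\|v\|_{L^\mu(Q_{R'})}\lesssim1$, where $\mu=\max\{2,p\}<\nu:=p(n+2)/n$.

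For $\ell\ge1$ put $\ell_j=(2-2^{-j})\ell$, $\rho_j=R+2^{-j}(R'-R)$ and $Y_j=\int_{Q_{\rho_j}}(v-\ell_j)_+^\mu$. Let $\zeta_j$ be a standard cutoff between $Q_{\rho_{j+1}}$ and $Q_{\rho_j}$, and let $f=(v-\ell_{j+1})_+\zeta_j^p$. Apply \eqref{caccioppoli} with $v_1=v$, $v_2=\ell_{j+1}$, $\Phi(w)=w_+$ and the cutoff $\zeta_j^p$. By Young's inequality,
$$
\sup_t\int f^2dx+\int|Df|^p\le C^{j+1}\int_{Q_{\rho_j}}\Big[(v-\ell_{j+1})_+^2+(v-\ell_{j+1})_+^p\Big]\le C_1^{j+1}Y_j.
$$
Hence \eqref{sobolev} gives $Y_{j+2}\le(2^{j+2}/\ell)^{\nu-\mu}\int f^\nu\le C_2^{j+1}\ell^{\mu-\nu}Y_j^{1+p/n}$. Since $Y_0\lesssim1$, it follows that $Y_{2j}\to0$ if $\ell$ is a large constant. So $v\le2\ell$ on $Q_R$. The same argument applies to $-v$.

\medskip
From now on we assume that, for some $m\ge p$, we have $\|Dv\|_{L^m(Q_R)}\lesssim1$ for every $R<2$. We prove the same with $m+\theta$ in place of $m$, where $\theta=\frac1{4m(2m+1)}$. Starting from $m=p$, finitely many repetitions then pass any given exponent.

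\medskip\noindent\textbf{Step 2: comparison with linear functions.} This step concerns only $H=\{x_n>0\}$. For $\ell\ge1$ let $w=v-\ell x_n$ and $A=Q_{R'}^+\cap\{w>0\}$. By Hardy's inequality on vertical segments,
$$
\int_A(|Dv|+\ell)^m\le\int_{Q_{R'}^+}\Big(|Dv|+\frac{|v|}{x_n}\Big)^m\lesssim1.
$$
Apply \eqref{caccioppoli} with $v_1=v$, $v_2=\ell x_n$ and $\Phi(w)=w_+$. Note that $w_+$ vanishes on $\{x_n=0\}$ and is bounded by \eqref{bounded}. Together with \eqref{elementary} for $\tau=\ell^{-1/2}$, this yields
$$
\int_{Q_R^+}|Dw_+|^p\lesssim\ell^{-1/2}\int_A(|Dv|+\ell)^p+\ell^{1/2}\int_A(|Dv|+\ell)^{p-1}\lesssim\ell^{p-m-1/2}.
$$
By Hardy's inequality again, $\int_{Q_R^+}(w_+/x_n)^p$ obeys the same bound. Moreover $w_+/x_n>\ell$ wherever $v>2\ell x_n$. Treating $-v$ in the same way, we obtain $|Q_R^+\cap\{|v|>\ell x_n\}|\lesssim\ell^{-m-1/2}$ for $\ell\ge2$, and so for all $\ell>0$. Therefore, for $0<s<1$,
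\begin{equation}\label{nonconcentration}
\int_{Q_R^+\cap\{x_n<3s\}}\Big(\frac{|v|}{x_n}\Big)^m\lesssim\int_0^\infty\ell^{m-1}\min\{s,\ell^{-m-1/2}\}\,d\ell\lesssim s^{\frac1{2m+1}}=s^{4m\theta}.
\end{equation}

\medskip\noindent\textbf{Step 3: comparison with translates.} Fix $e\in\{e_1,\dots,e_n\}$. For $0<s\le s_0(R)$, with $s_0(R)$ small, write $\Delta_sg(x,t)=g(x+se,t)-g(x,t)$, and set
$$
f_s=\frac{\Delta_sv}{s},\qquad G=1+|Dv|+|Dv(\cdot+se,\cdot)|.
$$
Both functions are bounded in $L^m(Q_{R'})$, and $|f_s|\lesssim1/s$ there by \eqref{bounded}. In the half-space case let $\Sigma=\{x_n<s\}$ and $\tilde\zeta=\zeta\min\{1,(x_n)_+/s\}$. If $H=\Rn$, let $\Sigma=\emptyset$ and $\tilde\zeta=\zeta$. On $\Sigma$, the functions $f_s$ and $\Delta_sf_s$ involve only values of $v/s$ at points where $x_n<3s$. So \eqref{nonconcentration} gives
\begin{equation}\label{sigma}
\int_{Q_{R'}\cap\Sigma}\big(|f_s|^m+|\Delta_sf_s|^m\big)\lesssim s^{4m\theta}.
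\end{equation}

Since $\bb$ does not depend on $x$ and $H+se\subset H$, the translate $v_1=v(\cdot+se,\cdot)$ is a solution in $Q_{R'}\cap\{x\in H\}$. Let $k=m-p$. Apply \eqref{caccioppoli} with $v_2=v$, the cutoff $\tilde\zeta$ and $\Phi(w)=|w|^kw$, which is allowed because $w=sf_s$ is bounded. Dividing by $s^k$ and using H\"older's inequality and \eqref{sigma}, we find
$$
\int_{Q_R\setminus\Sigma}|f_s|^k\M(Dv_1,Dv)\lesssim\int_{Q_{R'}}(s+\chi_\Sigma)|f_s|^{k+1}G^{p-1}\lesssim s^{4\theta}.
$$
By \eqref{elementary} with $\tau=s^{2\theta}$, the function $g=|f_s|^{k/p}f_s$ then satisfies
$$
s^p\int_{Q_R\setminus\Sigma}|Dg|^p\lesssim\int_{Q_R\setminus\Sigma}|f_s|^k|Dv_1-Dv|^p\lesssim s^{2\theta}.
$$
The left side dominates $\int_{Q_{R-s}\setminus\Sigma}|\Delta_sg|^p$. Also $|\Delta_sf_s|^m\lesssim|\Delta_sg|^p$, because $|y-y'|^{m/p}\lesssim\big||y|^{k/p}y-|y'|^{k/p}y'\big|$ for real $y,y'$. Adding \eqref{sigma}, we conclude that $\int_{Q_R}|\Delta_sf_s|^m\lesssim s^{2\theta}$ for every $R<2$. Finally, $\Delta_sf_s=2(f_{2s}-f_s)$ and $|\Delta_sf_s|\lesssim1/s$, so
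$$
\int_{Q_R}|f_{2s}-f_s|^{m+\theta}\lesssim s^{\theta}.
$$
The corresponding norms are summable over $s=2^{-j}s_0$, and $f_{s_0}$ is bounded. Since $f_s\to e\cdot Dv$ as $s\to0$, we obtain $\|e\cdot Dv\|_{L^{m+\theta}(Q_R)}\lesssim1$.
\end{proof}

\subsection{The comparison estimate}\label{sec-comparison}
The next result covers interior and boundary cylinders alike.

\begin{prop}\label{comparison}
For every $\epsilon>0$ there is $\delta=\delta(n,p,\Lambda_1,\Lambda_2,\epsilon)>0$ with the following property. Let $\Om\ni0$ be $(\delta,10)$-Reifenberg flat, and let $\ba$ satisfy \eqref{growth}, \eqref{mono} and the $(\delta,10)$-{\rm BMO} condition. Let $F\in L^p(\R^{n+1},\Rn)$, and let $u\in\W(\Om,(-25,25))$ solve the differential equation in \eqref{problem}, with
$$
\fint_{Q_5}|Du|^p\le1,\qquad\fint_{Q_5}|F|^p\le\delta^p.
$$
Then there is a function $v$ such that
$$
\fint_{Q_1}|Du-Dv|^p\le\epsilon\qquad\text{and}\qquad\fint_{Q_1}|Dv|^m\le C_m\quad\text{for all }p\le m<\infty.
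$$
Here $C_m=C(n,p,\Lambda_1,\Lambda_2,m)$ does not depend on $\epsilon$.
\end{prop}

\begin{proof}
Let $\sigma\in(0,1)$ be chosen later. Put $\kappa=20\delta$ and assume $8\kappa\le\sigma$. Implicit constants do not depend on $\sigma$ or $\delta$.

\medskip\noindent\textbf{Step 1: choice of a cylinder.} After a rotation, there is $h\in\R$ such that
\begin{equation}\label{flat}
B_5\cap\{x_n>h\}\subset B_5\cap\Om\subset\{x_n>h-\kappa\}.
\end{equation}
Indeed, if $B_5\subset\Om$ we take $h=-5$. Otherwise we use flatness at radius $10$ about a point of $B_5\cap\partial\Om$. Let $S=\{x\in B_4:|x_n-h|<2\kappa\}$. Every $f\in W^{1,p}_0(\Om)$ vanishes on $B_5\cap\{x_n\le h-\kappa\}$, so integration along vertical segments gives
\begin{equation}\label{strip}
\|f\|_{L^m(S\cap B_R)}\le3\kappa\|Df\|_{L^m(B_{R+4\kappa})},\qquad R\le4,\quad m\ge1.
\end{equation}
Hence $U:=|Du|+\kappa^{-1}|u|\chi_S$ satisfies $\int_{Q_4}U^p\lesssim1$. We choose $\rho\in(2,3)$ with $u(\cdot,-\rho^2)\in W^{1,p}_0(\Om)$ and
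\begin{equation}\label{goodradius}
\int_{B_4}U(x,-\rho^2)^p\,dx+\frac1\sigma\int_{Q_{\rho+\sigma}\setminus Q_{\rho-\sigma}}U^p\lesssim1.
\end{equation}
This is possible because, by Fubini's theorem, the integral of the left side over $\rho\in(2,3)$ is at most $3\int_{Q_4}U^p$.

\medskip\noindent\textbf{Step 2: the comparison problem.} Put $I=(-\rho^2,\rho^2)$ and $\bg=|F|^{p-2}F$. We modify the problem inside $\overline{B_\rho}$ only, by setting
\begin{gather*}
K=\{x\in\overline{B_\rho}:h-\kappa\le x_n\le h\},\qquad\Om'=\Om\setminus K,\\
\bb=\chi_{B_\rho}\overline{\ba}_{B_4}+(1-\chi_{B_\rho})\ba,\qquad\bg'=(1-\chi_{B_\rho})\bg.
\end{gather*}
The field $\bb$ satisfies \eqref{growth} and \eqref{mono}. Let $v\in\W(\Om',I)$ solve
$$
v_t=\di(\bb(Dv,x,t)+\bg')\ \text{ in }\Om'\times I,\qquad v(\cdot,-\rho^2)=u(\cdot,-\rho^2)\ \text{ in }\Om',
$$
and put $V=|Dv|+\kappa^{-1}|v|\chi_S$. By \eqref{flat}, $\Om'\cap B_\rho=B_\rho\cap\{x_n>h\}$. Thus $v$ solves a problem of the form \eqref{frozen-eq} in $Q_\rho$, with $H=\{x_n>h\}$.

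\medskip\noindent\textbf{Step 3: testing the two equations against each other.} The set $S\cap B_{\rho+\kappa}$ contains the open $\kappa$-neighbourhood of $K$. So there is $\phi\in C_0^\infty(S\cap B_{\rho+\kappa})$ with $0\le\phi\le1$, $\phi=1$ near $K$, and $|D\phi|\le2/\kappa$. If $K$ is empty, we take $\phi=0$. Put $\psi=\phi^2$. Then $(1-\psi)u\in\W(\Om',I)$. We test the equation for $u$ with $u-(1-\psi)v$, and the equation for $v$ with $v-(1-\psi)u$. By (i), the time derivatives add up to
$$
\langle u_t,u-(1-\psi)v\rangle+\langle v_t,v-(1-\psi)u\rangle=E'(t),\qquad E(t):=\int\Big(\frac{u^2+v^2}2-(1-\psi)uv\Big)dx.
$$
Clearly $E\ge0$. At the time $-\rho^2$, the integrand equals $\psi u^2$ on $\Om'$ and $\psi u^2/2$ on $K$. By the inequalities of Sobolev and H\"older and by \eqref{goodradius},
$$
E(-\rho^2)\le\|\phi u(\cdot,-\rho^2)\|_{L^2}^2\lesssim\|U(\cdot,-\rho^2)\|_{L^{p_*}(S)}^2\lesssim\delta^{\alpha},\qquad\alpha=\frac2{p_*}-\frac2p>0.
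$$
Suppressing $(x,t)$, we therefore have
\begin{equation}\label{cross}
\int_{\Rn\times I}\Big[(\ba(Du)+\bg)\cdot D(u-v+\psi v)+(\bb(Dv)+\bg')\cdot D(v-u+\psi u)\Big]\le C\delta^\alpha.
\end{equation}

Let $\Theta=\Theta(\ba,B_4)$. Using the monotonicity of $\ba$ when $|\eta|\le|\xi|$, and that of $\bb$ otherwise, we see that
$$
(\ba(\xi)-\bb(\eta))\cdot(\xi-\eta)\ge\Lambda_2\M(\xi,\eta)-\chi_{B_\rho}\Theta\min\{|\xi|,|\eta|\}^{p-1}(|\xi|+|\eta|).
$$
Moreover $|D(\psi u)|\lesssim U$ and $|D(\psi v)|\lesssim V$, and both gradients vanish outside $S\cap B_{\rho+\sigma}$. Set
$$
\omega=\Theta+\chi_S,\qquad P=U^{p-1}V+UV^{p-1}.
$$
Since $\bg-\bg'=\chi_{B_\rho}\bg$, inequality \eqref{cross} implies
\begin{equation}\label{key}
J:=\int_{\Rn\times I}\M(Du,Dv)\lesssim\delta^\alpha+\int_{B_4\times I}|F|^{p-1}(U+V)+\int_{B_{\rho+\sigma}\times I}\omega P.
\end{equation}
Here $0\le\omega\le2\Lambda_1+1$, and $\int_{Q_4}\omega^2\lesssim\delta$ by Remark \ref{rem-time}.

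\medskip\noindent\textbf{Step 4: conclusion.} Let $X=\|V\|_{L^p(B_4\times I)}$, which is finite. By \eqref{strip}, \eqref{coercive}, \eqref{key} and H\"older's inequality,
$$
X^p\lesssim\int_{B_5\times I}|Dv|^p\lesssim1+J\lesssim1+X+X^{p-1}.
$$
Hence $X\lesssim1$. Proposition \ref{frozen}, used with $1$ in place of $\sigma$, now gives the required $L^m$ bounds on $Q_1$. It also bounds $Dv$ in $L^{2p}(Q_{\rho-\sigma/2})$ by a constant $C(\sigma)$. By \eqref{strip}, $\|V\|_{L^{2p}(Q_{\rho-\sigma})}\le C(\sigma)$. The Cauchy--Schwarz inequality and \eqref{goodradius} thus give
$$
\int_{Q_{\rho-\sigma}}\omega V^p\le C(\sigma)\delta^{1/2},\qquad\int_{(B_{\rho+\sigma}\times I)\setminus Q_{\rho-\sigma}}\omega U^p\lesssim\sigma.
$$
On each of these two sets, one of $U,V$ is small in $L^p(\omega\,dxdt)$ and the other is bounded in that space. Both terms of $P$ contain both factors. So H\"older's inequality and \eqref{key} yield, with $\gamma=\min\{1/p,1/p'\}$,
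$$
J\lesssim\delta^\alpha+\delta^{p-1}+C(\sigma)\delta^{\gamma/2}+\sigma^\gamma.
$$
By \eqref{elementary}, $\fint_{Q_1}|Du-Dv|^p\lesssim\tau+J/\tau$. It remains to choose $\tau$, then $\sigma$, and then $\delta$ sufficiently small.
\end{proof}

\section{The main result}\label{sec-main}

We work under the hypotheses of Theorem \ref{main}, with $\delta$ to be fixed in Proposition \ref{levelsets}. Since $q>p$, we have
\begin{equation}\label{embedding}
\|F\|_{L^p(\Om_T)}\le C(p,q,r)|\Om_T|^{\frac1p-\frac1q}\|F\|_{L^{q,r}(\Om_T)},
\end{equation}
so $u$ exists and is unique by (i). Extend $F$ by zero to $\R^{n+1}$. Continue $u$ as a solution for all $t>T$, and by zero for $t<0$. Then $u$ solves the equation in $\Om\times\R$. As the constant in \eqref{energy} does not depend on $T$, the function $f=\max\{|Du|,|F|/\delta\}$ satisfies
\begin{equation}\label{globalenergy}
\|f\|_{L^p(\R^{n+1})}\le C(p,\Lambda_2,\delta)\|F\|_{L^p(\Om_T)}.
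\end{equation}
We set
$$
\lambda_0^2=\frac{1}{|Q_1|}\Big(\frac{50}{R_0}\Big)^{n+2}\int_{\R^{n+1}}f^p,
$$
and, for any function $g$ on $\R^{n+1}$,
$$
\Gamma_g(\lambda)=\lambda^{q-p}\int_{\{|g|>\lambda\}}|g|^p.
$$

\begin{lem}\label{covering}
For each $\lambda>\lambda_0$ there are countably many disjoint cylinders $Q^\lambda_{\rho_i}(z_i)$, with $z_i\in\Om\times\R$ and $\rho_i\le R_0/50$, such that:
\begin{enumerate}[{\rm(a)}]
\item the cylinders $Q^\lambda_{5\rho_i}(z_i)$ cover almost all of $\{|Du|>\lambda\}$;
\item $\fint_{Q^\lambda_\rho(z_i)}f^p\le\lambda^p$ for all $\rho\ge\rho_i$, with equality for $\rho=\rho_i$.
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $\lambda$, the sets $Q^\lambda_\rho(z)$ are the balls of a metric, and $|Q^\lambda_\rho(z)|=\lambda^{2-p}\rho^{n+2}|Q_1|$. The average of $f^p$ over $Q^\lambda_\rho(z)$ is continuous in $\rho$, and it is less than $\lambda^p$ for $\rho\ge R_0/50$ because $\lambda>\lambda_0$. For a.e.\ $z$ with $|Du(z)|>\lambda$, it exceeds $\lambda^p$ when $\rho$ is small. For such $z$, take the largest radius at which the average equals $\lambda^p$, and apply Vitali's covering lemma.
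\end{proof}

\begin{prop}\label{levelsets}
There are $N\ge1$ and $\delta>0$, depending only on $n,p,q,\Lambda_1,\Lambda_2$, such that
\begin{equation}\label{goodlambda}
\Gamma_{Du}(N\lambda)\le\tfrac12\Gamma_{Du}(\lambda/2)+\tfrac12\Gamma_{F/\delta}(\lambda/2)\qquad\text{for all }\lambda>\lambda_0.
\end{equation}
\end{prop}

\begin{proof}
Let $m=q+1$, and let $C_m$ be as in Proposition \ref{comparison}. Choose $N$ large and then $\epsilon$ small, so that
$$
\eta:=2^p\epsilon+2^mC_mN^{p-m}\le\tfrac14\,5^{-n-2}(2N)^{p-q}.
$$
Let $\delta$ be the number which Proposition \ref{comparison} associates with $\epsilon$.

Take a cylinder from Lemma \ref{covering}. Put $s=5\rho_i$ and $Z(x,t)=z_i+(sx,\lambda^{2-p}s^2t)$, and define
$$
\tilde u=\frac{u\circ Z}{s\lambda},\qquad\tilde F=\frac{F\circ Z}{\lambda},\qquad\tilde\ba(\xi,x,t)=\lambda^{1-p}\ba(\lambda\xi,Z(x,t)).
$$
These satisfy the same equation on the rescaled domain, with the same $\Lambda_1,\Lambda_2$. The hypotheses of Proposition \ref{comparison} hold by Lemma \ref{covering}(b), Remark \ref{rem-time} and the inequality $R_0/s\ge10$. Let $v$ be the function it provides. At each point, $|D\tilde u|\le2|D\tilde u-Dv|$ or $|D\tilde u|\le2|Dv|$. Hence
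$$
|D\tilde u|^p\chi_{\{|D\tilde u|>N\}}\le2^p|D\tilde u-Dv|^p+2^mN^{p-m}|Dv|^m.
$$
Integrating over $Q_1$ and scaling back, we get
$$
\int_{Q^\lambda_{5\rho_i}(z_i)\cap\{|Du|>N\lambda\}}|Du|^p\le5^{n+2}\eta\,\lambda^p|Q^\lambda_{\rho_i}(z_i)|\le2\cdot5^{n+2}\eta\int_{Q^\lambda_{\rho_i}(z_i)\cap\{f>\lambda/2\}}f^p.
$$
The last inequality holds because $\lambda^p|Q^\lambda_{\rho_i}(z_i)|=\int_{Q^\lambda_{\rho_i}(z_i)}f^p$, and the set $\{f\le\lambda/2\}$ contributes at most half of this. Summing over $i$ and multiplying by $(N\lambda)^{q-p}$ gives $\Gamma_{Du}(N\lambda)\le\frac12\Gamma_f(\lambda/2)$. Finally, $\Gamma_f\le\Gamma_{Du}+\Gamma_{F/\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants may now depend also on $q$, $r$ and $R_0$. Let $\|\cdot\|$ be the quasi-norm of $L^{r/q}((0,\infty),d\lambda/\lambda)$. It is invariant under dilations of $\lambda$, and $\|\cdot\|^\vartheta$ is subadditive for $\vartheta=\min\{1,r/q\}$. For a function $g$, put $\mu_g(\lambda)=\lambda^q|\{|g|>\lambda\}|$, so that $\|\mu_g\|$ is a constant multiple of $\|g\|_{L^{q,r}}^q$. Splitting $\{|g|>\lambda\}$ dyadically gives
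$$
\mu_g(\lambda)\le\Gamma_g(\lambda)\le2^p\sum_{j\ge0}2^{-j(q-p)}\mu_g(2^j\lambda).
$$
Therefore
\begin{equation}\label{lorentz}
\|g\|_{L^{q,r}}^q\lesssim\|\Gamma_g\|\lesssim\|g\|_{L^{q,r}}^q.
\end{equation}

Let $A(k)=\|\chi_{(0,k)}\Gamma_{Du}\|$. Since $\Gamma_{Du}(\lambda)\le\lambda^{q-p}\|Du\|_{L^p}^p$, we have $A(k)\lesssim k^{q-p}\|F\|_{L^p}^p<\infty$ for every $k$. Using \eqref{goodlambda} for the levels above $N\lambda_0$, we obtain
$$
A(k)^\vartheta\le A(N\lambda_0)^\vartheta+2^{-\vartheta}A(k)^\vartheta+\|\Gamma_{F/\delta}\|^\vartheta.
$$
We absorb the middle term and let $k\to\infty$. By \eqref{lorentz},
$$
\|Du\|_{L^{q,r}}^q\lesssim\lambda_0^{q-p}\|F\|_{L^p}^p+\|F\|_{L^{q,r}}^q.
$$
By \eqref{globalenergy}, $\lambda_0\lesssim\|F\|_{L^p}^{p/2}$, and \eqref{sharp} follows. The exponent $\beta$ lies between $1$ and $p/2$, and $d\ge\max\{1,p/2\}$. Hence \eqref{sharp} and \eqref{embedding} imply \eqref{BDestimate}.
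\end{proof}

\end{document}
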